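\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ov}{\overline}
\newcommand{\EE}{\mathbb E}

\title{A complete $t$-diversity theorem for $t$-intersecting families of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $t$-diversity of a family of permutations of $\{1,\ldots,n\}$ is the minimum, over all partial permutations $T$ of size $t$, of the number of members disjoint from $T$. Cao, Ge, Wang, Wang and Zhao found its maximum over $t$-intersecting families for $n\ge130(t+1)(8t)^t$. We find the maximum for every $t$, as soon as $n$ exceeds an absolute constant. Their bound holds for all $n\ge4t+1$, and this threshold is exact. For $3t+2\le n\le4t$ the maximum is larger, and is attained by the permutations that contain at least $2t+1$ points of a partial permutation of size $3t+2$. Their bound is again the answer for $n\in\{3t,3t+1\}$, and the maximum is $0$ for $n<3t$. We also describe all extremal families and prove a stability theorem.
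\end{abstract}

\section{Introduction}

A family of sets is $t$-intersecting if every two of its members share at least $t$ elements. For $k$-subsets of $[n]=\{1,\ldots,n\}$, the largest such families were found by Erd\H{o}s, Ko and Rado \cite{EKR} when $n$ is large, and by Ahlswede and Khachatrian \cite{AK} in general. As $n$ decreases, the star is overtaken by the Frankl families, whose members contain at least $t+r$ out of $t+2r$ given points.

The same questions can be asked in the symmetric group $\Sigma_n$. We regard a permutation $\sigma$ as the set $\{(i,\sigma(i)):i\in[n]\}\subset[n]^2$, and call the subsets of such sets partial permutations. Deza and Frankl \cite{DF} conjectured that a $t$-intersecting family in $\Sigma_n$ has at most $(n-t)!$ members when $n$ is large in terms of $t$, and Ellis, Friedgut and Pilpel \cite{EFP} proved it. The range of $t$ was widened in \cite{KZ,KLMS,Kup24,Sae}. Recently Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS} showed that a Frankl family is largest for every $t$, provided that $n$ exceeds an absolute constant.

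Diversity measures how far a family is from having a small transversal. For uniform set systems it was studied by Lemons and Palmer \cite{LP}, Kupavskii \cite{Kup18}, and Frankl and Kupavskii \cite{FK}. Frankl and Wang \cite{FW} treated transversals of size two. For $\F\subseteq\Sigma_n$ and $T\subseteq[n]^2$, write
\[
\F(\ov T)=\{F\in\F:F\cap T=\emptyset\},\qquad \F[T]=\{F\in\F:T\subseteq F\}.
\]

\begin{defn}[\cite{CGWWZ}]
The \emph{$t$-diversity} $\gamma_t(\F)$ of $\F\subseteq\Sigma_n$ is the minimum of $|\F(\ov T)|$ over all partial permutations $T$ of size $t$.
\end{defn}

The natural candidates for large $t$-diversity are Frankl families. For $s\ge0$ and a partial permutation $W$ of size $3t+2s$, the families
\[
\T_s(W)=\{F\in\Sigma_n:|F\cap W|\ge2t+s\},\qquad
\T_s^*(W)=\{F\in\T_s(W):|F\cap W|\le2t+2s\}
\]
are $t$-intersecting. Let $D_s=D_s(n,t)$ be the number of members of $\T_s(W)$ that avoid a given $t$-subset of $W$. Let $a(N,j)=\sum_{i=0}^j(-1)^i\binom ji(N-i)!$ be the number of permutations of $[N]$ with no fixed point in $[j]$. Then
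\[
D_0=a(n-2t,t),\qquad D_1=(2t+2)\,a(n-2t-1,t+1)+a(n-2t-2,t).
\]
There is one more construction for $t=2$. We say that $\F$ is of \emph{Fano type} if, for some Fano plane whose point set $V$ is a partial permutation, every member of $\F$ contains the complement in $V$ of a line, and $\F$ includes every permutation that contains such a complement and at most one further point of $V$.

Wang and Xiao \cite{WX} proved that $\gamma_1(\F)\le D_0$ for intersecting families when $n\ge500$; see also \cite{IK} for the relation between size and diversity when $t=1$. Cao, Ge, Wang, Wang and Zhao extended the bound to all $t$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{CGWWZ}}]\label{thm:old}
Let $n\ge130(t+1)(8t)^t$ and let $\F\subseteq\Sigma_n$ be $t$-intersecting. Then $\gamma_t(\F)\le D_0$. If equality holds, then either $\T_0^*(W)\subseteq\F\subseteq\T_0(W)$ for a partial permutation $W$ of size $3t$, or $t=2$ and $\F$ is of Fano type.
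\end{theorem}

This covers $t=O(\log n/\log\log n)$, and to our knowledge no wider range was known. The distance to a $t$-star, which is also called $t$-diversity, is a different parameter. It too is treated in \cite{CGWWZ}, and Wen and Lv \cite{WL} found its maximum for $n\ge400t$. We do not consider it here.

Our main result determines the maximum of $\gamma_t$ for all $t$.

\begin{theorem}\label{thm:bound}
There is an absolute constant $n_0$ such that, for all $n\ge n_0$ and $1\le t\le n$,
\[
\max\{\gamma_t(\F):\F\subseteq\Sigma_n\text{ is $t$-intersecting}\}=
\begin{cases}
D_0&\text{if }n\ge4t+1,\\
D_1&\text{if }3t+2\le n\le4t,\\
D_0&\text{if }n\in\{3t,3t+1\},\\
0&\text{if }n<3t.
\end{cases}
\]
In the second case $D_1>D_0$.
\end{theorem}

Thus for large $t$ the exact threshold in Theorem~\ref{thm:old} is $n\ge4t+1$. We have not computed $n_0$, and the theorem says nothing about the finitely many pairs $(n,t)$ with $n<n_0$. Some lower bound on $n$ is needed for the statement as it stands: for $(n,t)=(8,2)$ we have $\gamma_2(\T_0(W))=14$ and $D_1=13$.

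The extremal families are as follows.

\begin{theorem}\label{thm:extremal}
Let $n\ge\max\{n_0,3t\}$. Put $s=1$ if $3t+2\le n\le4t$, and $s=0$ otherwise. A $t$-intersecting family $\F\subseteq\Sigma_n$ satisfies $\gamma_t(\F)=D_s$ if and only if one of the following holds.
\begin{enumerate}
\item $\T_s^*(W)\subseteq\F\subseteq\T_s(W)$ for a partial permutation $W$ of size $3t+2s$.
\item $t=2$ and $\F$ is of Fano type.
\end{enumerate}
\end{theorem}

Both theorems are deduced from a stability result. For $n\ge3t$, put $D=\max\{D_s:3t+2s\le n\}$.

\begin{theorem}\label{thm:stability}
There is an absolute constant $\varepsilon>0$ with the following property. Let $t\ge3$ and $n\ge\max\{n_0,3t\}$. If $\F\subseteq\Sigma_n$ is $t$-intersecting and $\gamma_t(\F)\ge(1-\varepsilon)D$, then $\F\subseteq\T_s(W)$ for some $s\ge0$ and some partial permutation $W$ of size $3t+2s$.
\end{theorem}

The value $D$ has order $(n-2t)!$, so the stability theorems for families of size comparable to $(n-t)!$ do not apply. Our proof has three parts. First, we apply the spread approximation method of Kupavskii and Zakharov \cite{KZ} to symmetric differences $F\sd C$. The centre $C$ need not lie inside $F$, so a whole Frankl family can be described by one centre. Second, we show that if one partial permutation of size about $2t$ lies in many members of $\F$, then every member has nearly $2t$ points in one fixed $3t$-set $V$. Third, we split $V$ at random into three equal parts and use the partition to find such a partial permutation with a much smaller error. The last two parts improve each other until the error is small enough for an exact argument.

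Several ideas come from earlier work. Alternating between a dense piece and a finer approximation is due to Kupavskii \cite{Kup24}; see also \cite{KKLS}, where permutations are likewise encoded by how they differ from a fixed one. The auxiliary set $T^*$ in Proposition~\ref{prop:rough} and Claim~\ref{claim:seed} is adapted from the classification in \cite[Proposition 4.4]{CGWWZ}.

\section{Preliminary results}

Throughout, $n$ is sufficiently large, and $O(\cdot)$ and $o(\cdot)$ are uniform in all other parameters. Unless stated otherwise, $n\ge3t$ and $\F\subseteq\Sigma_n$ is $t$-intersecting. Put
\[
m=n-2t,\qquad L=\bigl\lceil e^{\sqrt{\log n}}\bigr\rceil,\qquad J=L^5,\qquad R=L^{15}.
\]
We use only that $L$ exceeds every fixed power of $\log n$ and that $L=n^{o(1)}$. Since $m\ge n/3$ and $m!/(m-j)!\ge(m/e)^j$, we have
\begin{equation}\label{eq:factorial}
(m-j)!\le(9/n)^j\,m!\qquad(0\le j\le m).
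\end{equation}
Counting derangements for the first inequality below, and using \eqref{eq:factorial} for the last, we get
\begin{equation}\label{eq:Ds}
D_0\ge(1/e-o(1))\,m!,\qquad D_s\le\binom{2t+2s}{s}(m-s)!\le\frac{9^s}{s!}\,m!.
\end{equation}

A non-empty family $\mathcal P$ of sets is \emph{$R$-spread} if every set $X$ is contained in at most $R^{-|X|}|\mathcal P|$ of its members. A \emph{$p$-random} set contains each point independently with probability $p$. We need the spread lemma of Alweiss, Lovett, Wu and Zhang in its sharpened form, and a special case of Talagrand's convex distance inequality.

\begin{theorem}[\cite{ALWZ,FKNP,Sto}]\label{thm:spread}
There is an absolute constant $c_1$ such that the following holds. If $\mathcal P$ is an $R$-spread family of sets of size at most $k$, where $k\ge2$, and $pR\ge c_1\log k$, then a $p$-random set contains a member of $\mathcal P$ with probability at least $0.99$.
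\end{theorem}

\begin{theorem}[\cite{Tal}]\label{thm:talagrand}
Let $\mathcal A,\mathcal B$ be events in a finite product probability space. Suppose that for every $y\in\mathcal B$ there is a set of at most $k$ coordinates such that every element of $\mathcal A$ differs from $y$ in at least $j$ of them. Then $\Pr[\mathcal A]\Pr[\mathcal B]\le e^{-j^2/(4k)}$.
\end{theorem}

\begin{fact}\label{fact:poisson}
If $S\subseteq[N]^2$ has at most two points in each row and column, then $(e^{-|S|/N}+o(1))N!$ permutations of $[N]$ avoid $S$, as $N\to\infty$.
\end{fact}

\begin{proof}
For fixed $j$, the set $S$ contains $|S|^j/j!+O_j(N^{j-1})$ partial permutations of size $j$. Since $|S|\le2N$, the Bonferroni inequalities give the estimate.
\end{proof}

We now define the objects that will approximate our families.

\begin{defn}
Let $\G\subseteq\Sigma_n$, $C\subseteq[n]^2$ and $d\ge0$. The pair $(C,d)$ is a \emph{frame} of $\G$ if there is a non-empty $\HH\subseteq\G$ such that $|C\setminus F|=d$ for all $F\in\HH$ and the family $\{F\sd C:F\in\HH\}$ is $R$-spread. We call $\HH$ a \emph{witness}, and the sets $F\sd C$ its \emph{petals}. The \emph{excess} of the frame is $x=|C|-2t-2d$, and its \emph{rank} is $d+x$.
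\end{defn}

The excesses of $(C,d)$, $(C',d')$, $(C_i,d_i)$ are always denoted by $x$, $x'$, $x_i$. They may be negative. Every member $F$ of a witness satisfies
\[
|F\sd C|=m-x,\qquad |F\cap C|=2t+d+x.
\]
Every $F\in\G$ lies in some witness, because $\{F\}$ is a witness of $(F,0)$.

\begin{obs}\label{obs:frame}
Let $(C,d)$ be a frame with witness $\HH$.
\begin{enumerate}[(i)]
\item $C$ is a partial permutation, and $\bigcap_{F\in\HH}F\subseteq C\subseteq\bigcup_{F\in\HH}F$.
\item If $|S\setminus F|\le K$ for all $F\in\HH$, then $|S\setminus C|\le2K$.
\item $|\HH|\le 9^{d+|x|}n^{-x}m!/d!$. In particular, $|\HH|\le e^9(9/n)^xm!$ if $x\ge0$.
\end{enumerate}
\end{obs}

\begin{proof}
For a uniformly random $F\in\HH$, each point lies in $F\sd C$ with probability at most $1/R$. In particular, any two points of $C$ lie in a common permutation. This gives (i), and (ii) follows from $\EE|S\setminus F|\ge(1-1/R)|S\setminus C|$. Choosing $C\setminus F$ first shows that $|\HH|\le\binom nd(m-d-x)!$. For (iii), apply \eqref{eq:factorial} if $d+x\ge0$, and $(m-d-x)!\le n^{-d-x}m!$ otherwise.
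\end{proof}

\begin{lemma}\label{lem:extract}
Let $\emptyset\ne\G\subseteq\Sigma_n$, let $B\subseteq[n]^2$, and let $u$ be an integer with $|F\sd B|\le m+u$ for all $F\in\G$. Then $\G$ has a frame $(C,d)$ with a witness of size at least $\frac12R^{-u-x}|\G|$.
\end{lemma}

\begin{proof}
Let $\G_v=\{F\in\G:|F\sd B|=m+v\}$. As $\sum_{v\le u}R^{v-u}\le2$, some $v\le u$ has $|\G_v|\ge\frac12R^{v-u}|\G|$. Take an inclusion-maximal $X$ for which $\HH=\{F\in\G_v:X\subseteq F\sd B\}$ has size at least $R^{-|X|}|\G_v|$, and put $C=B\sd X$. For $F\in\HH$ we have $F\sd C=(F\sd B)\setminus X$. These sets form an $R$-spread family by the maximality of $X$. They all have size $m+v-|X|$, so $|C\setminus F|$ is constant on $\HH$, and the excess is $x=|X|-v$. The bound on $|\HH|$ follows.
\end{proof}

Next we transfer the intersection property to frames. Let $Q\subseteq[n]^2$ and $\eta\ge0$. A frame of $\F$ is \emph{$(Q,\eta)$-free} if, for one of its witnesses, a $(1/J)$-random subset of $[n]^2$ contains with probability at least $3/4$ a petal having at most $\eta$ points in $Q$.

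\begin{lemma}\label{lem:free}
If $(C_1,d_1)$ and $(C_2,d_2)$ are $(Q,\eta)$-free frames of $\F$, and $\Delta=C_1\sd C_2$, then
\[
|\Delta|\le2t+x_1+x_2+4\eta+2\lfloor8|\Delta\setminus Q|/J\rfloor.
\]
\end{lemma}

\begin{proof}
Colour $[n]^2$ uniformly at random with $J$ colours. By Markov's inequality, with probability at least $3/4$ at most $8|\Delta\setminus Q|/J$ points of $\Delta\setminus Q$ get colour $1$ or $2$. For $i=1,2$, with probability at least $3/4$ the $i$th frame has a petal $\Pi_i=F_i\sd C_i$ of colour $i$ with $|\Pi_i\cap Q|\le\eta$. Fix a colouring with all three properties. The petals are disjoint and $F_1\sd F_2=\Delta\sd(\Pi_1\cup\Pi_2)$. Since $|F_1\cap F_2|\ge t$,
\[
2m+2t\ge|F_1\sd F_2|=|\Delta|+(m-x_1)+(m-x_2)-2|(\Pi_1\cup\Pi_2)\cap\Delta|,
\]
and the last intersection has at most $2\eta+\lfloor8|\Delta\setminus Q|/J\rfloor$ points.
\end{proof}

\begin{lemma}\label{lem:crude}
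Let $T_1,T_2$ be disjoint sets of size at least $t-K$, and put $Z=T_1\cup T_2$. Suppose that $|T_{3-i}\setminus F|\le K$ for all $F\in\F(\ov{T_i})$ and $i=1,2$. If $(C_i,d_i)$ is a frame of $\F(\ov{T_i})$ for $i=1,2$, then
\[
|C_1\sd C_2\sd Z|\le2(x_1+x_2+20K).
\]
\end{lemma}

\begin{proof}
By Observation~\ref{obs:frame}, $C_i\cap T_i=\emptyset$ and $|T_{3-i}\setminus C_i|\le2K$. So every petal has at most $3K$ points in $Z$, and both frames are $(Z,3K)$-free by Theorem~\ref{thm:spread}. The set $\Delta=C_1\sd C_2$ satisfies $|Z\setminus\Delta|\le4K$, and hence $|\Delta\cap Z|\ge2t-6K$. Lemma~\ref{lem:free} now gives $\frac12|\Delta\setminus Z|\le x_1+x_2+18K$, and the result follows.
\end{proof}

An inequality of this kind forces a dense piece. For a positive integer $K$, a \emph{$K$-kernel} of $\G\subseteq\Sigma_n$ is a partial permutation $A$ with
\[
2t-K\le|A|\le2t+K\qquad\text{and}\qquad|\G[A]|>(n-|A|)!/K!.
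\]

\begin{lemma}\label{lem:compress}
Let $\G_1,\G_2\subseteq\Sigma_n$ have size at least $m!/3$, let $Z\subseteq[n]^2$, and let $\eta\ge0$ be an integer. Suppose that
\begin{equation}\label{eq:rigid}
|C_1\sd C_2\sd Z|\le3(x_1+x_2+\eta)
\end{equation}
for all frames $(C_1,d_1)$ of $\G_1$ and $(C_2,d_2)$ of $\G_2$. Then the following hold for $i=1,2$.
\begin{enumerate}[(i)]
\item $\G_i$ has a $K$-kernel with $K=O((\eta+1)\log^2n)$.
\item If $\eta=0$, then $\G_i$ has exactly one frame $(C_i,d_i)$ of excess $0$, and $|C_i\setminus F|=d_i$ for all but $o(m!)$ members $F$ of $\G_i$. Moreover, $C_1\sd C_2=Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu_i$ be the least excess of a frame of $\G_i$. Take a frame $(C_2,d_2)$ of $\G_2$ of excess $\mu_2$, and put $B=C_2\sd Z$. Let $\G^j$ consist of those $F\in\G_1$ for which $j$ is the least excess of a frame of $\G_1$ having $F$ in a witness. By \eqref{eq:rigid}, every $F\in\G^j$ satisfies $|F\sd B|\le m-j+3(j+\mu_2+\eta)$. If $\G^j\neq\emptyset$, then Lemma~\ref{lem:extract} gives a frame $(C,d)$ with a witness $\HH\subseteq\G^j$ such that
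\begin{equation}\label{eq:layer}
|\G^j|\le2R^{\,x+2j+3(\mu_2+\eta)}|\HH|.
\end{equation}
Here $x\ge j$ by the definition of $\G^j$. If $j\ge\max\{1,(\mu_2+\eta)/2\}$, then Observation~\ref{obs:frame}(iii) yields
\[
|\G^j|\le2e^9R^{8j}(9R/n)^x\,m!\le n^{-j/2}\,m!.
\]
These families have $o(m!)$ members in total, so $\mu_1\le\max\{0,(\mu_2+\eta)/2\}$. The same holds with the indices exchanged, and therefore $\mu_1,\mu_2\le\eta$. Also $\mu_1+\mu_2\ge-\eta$ by \eqref{eq:rigid}, so $\mu_1,\mu_2\ge-2\eta$. Thus all but $o(m!)$ members of $\G_1$ lie in the families $\G^j$ with $-2\eta\le j\le\eta$.

If $\eta=0$, then $\mu_1=\mu_2=0$. By \eqref{eq:rigid}, a frame $(C_1,d_1)$ of $\G_1$ of excess $0$ has $C_1=B$, and $d_1$ is determined by $|B|=2t+2d_1$. By symmetry this proves (ii).

For (i), choose $j\in[-2\eta,\eta]$ with $|\G^j|\ge m!/(12\eta+4)$. The frame in \eqref{eq:layer} then satisfies
\[
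n^{-\eta-1}R^{-x}\le\frac{|\HH|}{m!}\le\frac{9^{d+|x|}}{d!}\,n^{-x}.
\]
Since $x\ge-2\eta$ and $9^d/d!\le e^9$, this gives first $|x|=O(\eta+1)$ and then $d=O((\eta+1)\log n)$. There are at most $n^d$ possible traces $F\cap C$ with $F\in\HH$. The most frequent one, $A$, has $|A|=2t+d+x$ and
\[
|\G_1[A]|\ge n^{-d}|\HH|\ge e^{-O((\eta+1)\log^2n)}\,m!.
\]
As $(n-|A|)!\le n^{2\eta}m!$, the set $A$ is the required kernel.
\end{proof}

\section{The rough structure}\label{sec:rough}

In this section we assume that $\gamma_t(\F)\ge m!/3$. Then $|\F(\ov T)|\ge m!/3$ for every partial permutation $T$ of size at most $t$. We say that $\F$ is \emph{$K$-close} if there is a partial permutation $V$ of size $3t$ such that
\begin{equation}\label{eq:close}
|F\cap V|\ge2t-K\qquad\text{for all }F\in\F.
\end{equation}
Every family is $2t$-close.

\begin{lemma}\label{lem:kernel}
If $A,A'$ are $K$-kernels of $\F$ and $G\in\F$, then $|G\cap A|\ge t-K$ and $|A\cap A'|\ge t-2K$.
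\end{lemma}

\begin{proof}
Let $S$ be a partial permutation and $N=n-|A|$. At most $N$ points of $S$ lie outside the rows and columns of $A$. Hence at most $\binom NK(N-K)!=N!/K!$ permutations contain $A$ and $K$ points of $S\setminus A$, and none do if $K>N$. So some $F\in\F[A]$ has $|F\cap S|\le|A\cap S|+K$. Taking $S=G$ gives the first assertion. Taking $S=A'$, and applying the first assertion to $F$ and $A'$, gives the second.
\end{proof}

\begin{prop}\label{prop:rough}
There is an absolute constant $c$ such that, if $\F$ has a $K$-kernel, then $\F$ is $K\log^cn$-close.
\end{prop}

\begin{proof}
Call a quantity \emph{negligible} if it is at most $K\log^{O(1)}n$. Each statement below is reached in a bounded number of steps, so all the implied exponents are absolute constants. We may assume that $t\ge K\log^{c-1}n$ with $c-1$ larger than all of them, because $\F$ is $2t$-close. For sets, write $X\sqsubset Y$ if $|X\setminus Y|$ is negligible, and $X\approx Y$ if $|X\sd Y|$ is negligible. For numbers, $\approx$ and $\gtrsim$ denote equality and inequality up to a negligible error.

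Call a set $A$ \emph{good} if $A\approx A^*$ for a $K'$-kernel $A^*$ of $\F$ with $K'$ negligible. By Lemma~\ref{lem:kernel}, good sets $A,A'$ satisfy $|A|\approx2t$, $|A\cap A'|\gtrsim t$, and $|F\cap A|\gtrsim t$ for all $F\in\F$. Call $T$ \emph{tight} if $|T|\approx t$ and $T\sqsubset A$ for some good $A$.

Every tight set $T$ is disjoint from a good set. Indeed, inside the corresponding kernel $A^*$ choose disjoint sets $T_1\approx T$ and $T_2\approx A^*\setminus T$ of size at most $t$. Since $|F\cap A^*|\gtrsim t$ for all $F\in\F$, Lemma~\ref{lem:crude} applies to $T_1,T_2$ with a negligible parameter. So Lemma~\ref{lem:compress}(i) gives a kernel of $\F(\ov{T_1})$ with a negligible parameter. It is disjoint from $T_1$, and deleting its points in $T$ leaves a good set.

Fix such a good set $B(T)$ for each tight $T$, and put $V(T)=T\cup B(T)$, so that $|V(T)|\approx3t$. If $A$ is good and $T\sqsubset A$, then $A\cap B(T)$ has size $\gtrsim t$ and lies in $A\setminus T$, which has size $\approx t$. Therefore
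\begin{equation}\label{eq:absorb}
A\sqsubset V(T)\qquad\text{whenever $A$ is good and }T\sqsubset A.
\end{equation}
In the same situation put $T'=A\setminus T$. By \eqref{eq:absorb} we get $T\sqsubset B(T')$, and then $B(T')\sqsubset V(T)$. Also $T'\sqsubset V(T)$. Comparing sizes, we obtain
\begin{equation}\label{eq:twin}
V(A\setminus T)\approx V(T).
\end{equation}

\emph{Step 1: two good sets with a large intersection.}
Let $q=\lfloor t/4\rfloor$. Take a good set $A_0$ of size $2t$, and $t$-subsets $X,X'$ of $A_0$ with $|X\setminus X'|=q$. Put $N=V(X)\setminus A_0$ and $N'=V(X')\setminus A_0$. By \eqref{eq:absorb} and \eqref{eq:twin}, the sets
\[
A=(A_0\setminus X)\cup N,\qquad A'=(A_0\setminus X')\cup N',\qquad X'\cup N'
\]
are good. Intersecting the first with the third gives $|N\cap N'|\gtrsim t-q$. Hence $|A\cap A'|\gtrsim3t/2$. Note also that $X\setminus X'\subseteq A'\setminus A$.

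\emph{Step 2: the set $V$.}
Choose $S\subseteq A\cap A'$ of size $t+q$, and put $T^*=(A\setminus S)\cup(X\setminus X')$. Then $|T^*|\approx t$ and $T^*\cap S=\emptyset$. Let $T\in\binom St$. By \eqref{eq:absorb} we have $A\cup A'\sqsubset V(T)$, so $T^*\cup(S\setminus T)\sqsubset B(T)$. Thus $T^*$ is tight, and $B(T)\sqsubset V(T^*)$ by \eqref{eq:absorb}. Six of the sets $S\setminus T$ suffice to cover $S$, so $S\sqsubset V(T^*)$. It follows that $V(T)\approx V(T^*)$ for every $T\in\binom St$. Fix a $3t$-set $V\approx V(T^*)$ containing $S$.

\emph{Step 3: every $2t$-subset of $V$ is good.}
Call $S'\in\binom V{t+q}$ \emph{solved} if $V\setminus T$ is good for every $T\in\binom{S'}t$. By Step 2, $S$ is solved. Suppose that $S'$ is solved and $T'\in\binom{V\setminus S'}t$. The good sets $V\setminus T$ with $T\in\binom{S'}t$ contain $T'$, and six of them cover $V$. By \eqref{eq:absorb} we get $V\approx V(T')$, so $V\setminus T'$ is good. Hence every $(t+q)$-subset of $V\setminus S'$ is solved.

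If $S',S''\in\binom V{t+q}$ and $|S'\setminus S''|\le t-2q$, then some $(t+q)$-subset of $V$ is disjoint from both. Since $3(t-2q)\ge t+q$, every $(t+q)$-subset of $V$ is reached from $S$ in at most six passages to a disjoint set. So all of them are solved, as required.

Now every $F\in\F$ has $\gtrsim t$ points in each $2t$-subset of $V$. Choosing the subset to contain as much of $V\setminus F$ as possible gives $|F\cap V|\gtrsim2t$. Finally, split $V$ into three $t$-sets. The union of any two of them is good, so it becomes a partial permutation after a negligible number of deletions. The same is therefore true of $V$. Since $n\ge3t$, what remains of $V$ extends to a partial permutation of size $3t$, and this completes the proof.
\end{proof}

\section{Stability: Proof of Theorem~\ref{thm:stability}}

The constant $\varepsilon$ comes from the following lemma. It is a version of the derangement argument used in \cite{Ellis,Sae} and \cite[Lemma 3.2]{CGWWZ}. A set is a \emph{$j$-transversal} of $\F$ if it meets every member in at least $j$ points.

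\begin{lemma}\label{lem:fibre}
There is an absolute constant $\varepsilon\in(0,0.01)$ such that the following holds. Let $W$ be a partial permutation of size $3t+2s$ and let $T\in\binom Wt$. If $|\F(\ov T)\cap\T_s(W)|\ge(1-2\varepsilon)D$, then $W\setminus T$ is a $(t+s)$-transversal of $\F$.
\end{lemma}

\begin{proof}
The hypothesis gives $D_s\ge0.98D_0$, so $s=O(1)$ by \eqref{eq:Ds}. Put $C=W\setminus T$, and suppose that some $G\in\F$ has $G\cap C\subseteq X\subseteq C$ with $|X|=t+s-1$. For $E\in\binom Xs$, consider the permutations that contain $C\setminus E$ and no other point of $W\cup G$. By Fact~\ref{fact:poisson} there are at least $(m-s)!/8$ of them. They lie in $\T_s(W)$ and avoid $T$, but they are not in $\F$, because they meet $G$ in at most $t-1$ points. Over all $E$, their number is at least
\[
\frac18\binom{t+s-1}{s}(m-s)!\ge\frac{D_s}{8(2+2s)^s}.
\]
Since $D_s\le D$, this contradicts the hypothesis when $\varepsilon$ is small enough.
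\end{proof}

For the rest of this section, $\F$ is as in Theorem~\ref{thm:stability}. By \eqref{eq:Ds} we have $\gamma_t(\F)\ge m!/3$. Let $K\le2t$ be the least positive integer for which $\F$ is $K$-close, fix $V$ as in \eqref{eq:close}, and put
\[
\eta=\lfloor K/L\rfloor,\qquad\rho=KL^3.
\]

\subsection{A random partition}

Let $P\in\binom Vt$ and let $r$ be an integer with $0\le r\le\rho$. A frame has \emph{type $P$ and depth $r$} if it is a frame of $\F(\ov T)$ for some set $T$ with $|P\setminus T|\le r$. We may always take $T\subseteq P$ here. A frame of depth $r$ also has every larger depth.

\begin{claim}\label{claim:position}
A frame $(C,d)$ of type $P$ and depth $r$ satisfies
\begin{enumerate}[(i)]
\item $|C\cap P|\le r$ and $|(V\setminus P)\setminus C|\le r+2K$;
\item $d+x\ge\frac12|C\setminus V|-2K$;
\item $d\le K+2r+|C\setminus V|/R$, and hence $x\ge\frac14|C\setminus V|-3K-2r$.
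\end{enumerate}
Moreover, if $T$ is a partial permutation with $|T|\le t$ and $|P\setminus T|\le r$, then $\F(\ov T)$ has a frame of excess at most $K+r$.
\end{claim}

\begin{proof}
Put $U=V\setminus P$ and let $|P\setminus T|\le r$. By \eqref{eq:close}, every $F\in\F(\ov T)$ has $|U\setminus F|\le K+r$. Let $F$ be a uniformly random member of a witness of $(C,d)$ in $\F(\ov T)$. Observation~\ref{obs:frame} gives $|C\cap P|\le r$ and $|U\setminus C|\le2(K+r)$. Hence
\[
\EE|F\cap(V\setminus C)|\le\frac{|P\setminus T|+|U\setminus C|}{R}\le K,
\]
and so $\EE|F\cap C\cap V|\ge2t-2K$. This gives (i). Adding $\EE|F\cap(C\setminus V)|\ge\frac12|C\setminus V|$ gives (ii). For (iii), split $C\setminus F$ into its parts in $P$, in $U$ and outside $V$, and take expectations.

For the last assertion, apply Lemma~\ref{lem:extract} to $\F(\ov T)$ with $B=U$ and $u=2(K+r)$. If the resulting frame had $x>K+r$, its witness would have size at least $R^{-3x}m!/6$, contrary to Observation~\ref{obs:frame}(iii).
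\end{proof}

The next claim is the step that reduces the error from $K$ to $O(\eta)$.

\begin{claim}\label{claim:generic}
There is a partition of $V$ into $t$-sets $P_0,P_1,P_2$ with the following property. Let $i\ne j$, and let $(C,d)$ and $(C',d')$ be frames of types $P_i$ and $P_j$, both of depth $\rho$ and of excess at most $\rho$. Then
\begin{equation}\label{eq:generic}
|C\sd C'|\le2t+x+x'+6\eta,\qquad\text{or equivalently,}\qquad|C\cap C'|\ge t+d+d'-3\eta.
\end{equation}
\end{claim}

\begin{proof}
Fix $P\in\binom Vt$ and put $U=V\setminus P$. Call $(T,C,d)$ a \emph{$P$-triple} if $T\subseteq P$, $|P\setminus T|\le\rho$, and $(C,d)$ is a frame of $\F(\ov T)$ of excess at most $\rho$. Claim~\ref{claim:position} gives $|C\sd U|=O(\rho)$, so there are $n^{O(\rho)}$ such triples. Fix one, together with a witness in $\F(\ov T)$. Every petal avoids $T$ and has at most $(K+\rho)+(\rho+2K)\le3\rho$ points in $U$.

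For $\Omega\subseteq[n]^2$ and $Y\subseteq U$, let $f(\Omega,Y)$ be the minimum of $|\Pi\cap(U\setminus Y)|$ over all petals $\Pi\subseteq\Omega$, with $f=\infty$ if there is no such petal. Put $h=L^9$. Let $\Omega$ be $(1/J)$-random, and let $Y_1\subseteq U$ be $1/(2h)$-random and independent of $\Omega$. The set $\Omega\setminus(U\setminus Y_1)$ contains each point independently with probability at least $1/(2hJ)=L/(2R)$. So $\Pr[f(\Omega,Y_1)=0]\ge0.99$ by Theorem~\ref{thm:spread}. Call $\Omega$ \emph{typical} if $\Pr_{Y_1}[f(\Omega,Y_1)=0]\ge1/2$. Then $\Omega$ is typical with probability at least $0.98$.

Fix a typical $\Omega$ and put $\beta=\Pr_{Y_1}[f(\Omega,Y_1)>\eta]$, so that $\beta\le1/2$. If $f(\Omega,Y')=0$ is attained by the petal $\Pi$, then every $Y''$ with $f(\Omega,Y'')>\eta$ differs from $Y'$ in at least $\eta+1$ points of $\Pi\cap U$. Since $\eta+1>\rho/L^4$, Theorem~\ref{thm:talagrand} gives
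\[
\beta^2\le\beta/2\le e^{-(\eta+1)^2/(12\rho)}\le e^{-\rho/(12L^8)}.
\]
A $\frac12$-random $Y\subseteq U$ can be coupled to contain $h$ independent copies of $Y_1$, and $f$ is non-increasing in $Y$. Hence $\Pr_Y[f(\Omega,Y)>\eta]\le\beta^h\le e^{-\rho L/24}$. Now average over the typical $\Omega$ and use Markov's inequality. With probability at least $1-5e^{-\rho L/24}$, the set $Y$ satisfies
\[
\Pr\nolimits_\Omega[f(\Omega,Y)\le\eta]\ge0.98-0.2>3/4,
\]
and then $(C,d)$ is $(T\cup(U\setminus Y),\eta)$-free. Conditioning on $|Y|=t$ multiplies the probability of failure by at most $2t+1$.

Choose the partition uniformly at random. Given $P_i$, the set $P_j$ is a uniformly random $t$-subset of $V\setminus P_i$. Since $n^{O(\rho)}e^{-\rho L/24}=o(1)$, there is a partition such that, for all $i\ne j$, the frame of every $P_i$-triple $(T,C,d)$ is $(T\cup P_j,\eta)$-free.

Finally, take a $P_i$-triple $(T,C,d)$ and a $P_j$-triple $(T',C',d')$. Both frames are $(Q,\eta)$-free for $Q=T\cup T'$. Each of $C\sd C'$ and $Q$ differs from $P_i\cup P_j$ in $O(\rho)$ points. So $8|(C\sd C')\setminus Q|/J=O(K/L^2)\le K/L$, and Lemma~\ref{lem:free} gives \eqref{eq:generic}.
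\end{proof}

Fix this partition. Let $k(r)$ be the least rank of a frame of depth $r$ and of type $P_0$, $P_1$ or $P_2$. By Claim~\ref{claim:position}(ii), $k(r)\ge-2K$ for $r\le\rho$. The same claim gives a frame of depth $0$ with $x\le K$. For this frame $d\le K+2(d+3K)/R$, so $k(0)\le3K$. Since $5L(\eta+1)>5K$, the function $k$ cannot drop by $\eta+1$ in each of $5L$ consecutive steps of length $KL$. We may therefore fix $r\le5KL^2$ such that
\begin{equation}\label{eq:plateau}
k(r+KL)\ge s-\eta,\qquad\text{where }s:=k(r).
\end{equation}

A \emph{base} of type $P_i$ is a frame $(C,d)$ of type $P_i$, depth $\rho$ and rank $s$. It has $|C|=2t+s+d$ and $x\le s\le\rho$. A \emph{splitting} of this base is a pair of disjoint sets $T_j\subseteq C$, $j\in\{0,1,2\}\setminus\{i\}$, such that
\[
t-3\eta\le|T_j|\le t\qquad\text{and}\qquad|P_j\setminus T_j|\le r+KL.
\]

\begin{claim}\label{claim:rigid}
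Let $(T,T')$ be a splitting of a base. Then $\F(\ov T)$ and $\F(\ov{T'})$ satisfy the hypothesis of Lemma~\ref{lem:compress} with $Z=T\cup T'$ and with $14\eta$ in place of $\eta$.
\end{claim}

\begin{proof}
We may assume that the base $(C,d)$ has type $P_0$, and write the splitting as $(T_1,T_2)$. Both sets are partial permutations of size at most $t$, so $|\F(\ov{T_j})|\ge m!/3$. Let $(C_j,d_j)$ be a frame of $\F(\ov{T_j})$ for $j=1,2$. It has type $P_j$ and depth $r+KL=O(KL^2)$.

Suppose first that $\max\{x_1,x_2\}>\rho$. Claim~\ref{claim:position}(iii) gives $x_j\ge-O(KL^2)$, so $x_1+x_2\ge\rho/2$. We have $|T_j\sd P_j|=O(KL^2)$, so by \eqref{eq:close} Lemma~\ref{lem:crude} applies with parameter $O(KL^2)$. Hence
\[
|C_1\sd C_2\sd Z|\le2(x_1+x_2)+O(KL^2)\le3(x_1+x_2).
\]

Now suppose that $x_1,x_2\le\rho$. The set $C\cap C_j$ lies in $C\setminus T_j$, which has at most $t+s+d+3\eta$ points. By \eqref{eq:generic} we have $|C\cap C_j|\ge t+d+d_j-3\eta$, and by \eqref{eq:plateau} we have $d_j+x_j\ge s-\eta$. Therefore
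\begin{equation}\label{eq:sigma}
0\le|(C\setminus T_j)\setminus C_j|\le s-d_j+6\eta\le x_j+7\eta.
\end{equation}
So $\Delta=C_1\sd C_2$ satisfies $|Z\setminus\Delta|=|T_2\setminus C_1|+|T_1\setminus C_2|\le x_1+x_2+14\eta$. Using \eqref{eq:generic} again, together with $|Z|\ge2t-6\eta$, we get
\[
|\Delta\sd Z|=|\Delta|-|Z|+2|Z\setminus\Delta|\le3(x_1+x_2)+40\eta.\qedhere
\]
\end{proof}

By the definition of $s$, there is a base $(C_0,d_0)$ of depth $r$. We may assume that it has type $P_0$.

\begin{claim}\label{claim:zero}
The base $(C_0,d_0)$ has a splitting $(T_1,T_2)$ with $|P_j\setminus T_j|\le r+2K$ for $j=1,2$. Moreover, $\eta=0$.
\end{claim}

\begin{proof}
Claim~\ref{claim:position}(i) gives $|P_j\setminus C_0|\le r+2K$ for $j=1,2$. Choose $T$ with $P_1\cap C_0\subseteq T\subseteq C_0$ and $|T|=\min\{t,|C_0|\}$. By Claim~\ref{claim:position}, $\F(\ov T)$ has a frame $(C',d')$ of excess at most $\rho$. Then \eqref{eq:generic} gives $|C_0\setminus T|\ge|C_0\cap C'|\ge t-3\eta>0$, so $|C_0|\ge2t-3\eta$. Hence $P_1\cap C_0$ and $P_2\cap C_0$ extend to disjoint subsets $T_1,T_2$ of $C_0$, each of size at most $t$, with total size at least $2t-3\eta$. This is the required splitting.

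By Claim~\ref{claim:rigid} and Lemma~\ref{lem:compress}(i), $\F$ has a kernel with parameter $O((\eta+1)\log^2n)$. Proposition~\ref{prop:rough} and the minimality of $K$ give $K\le(K/L+1)\log^{c+3}n$. This is impossible if $K\ge L$, so $\eta=0$.
\end{proof}

\subsection{The exact structure}

Since $\eta=0$, both sets of any splitting have size exactly $t$.

\begin{claim}\label{claim:exact}
Let $(T,T')$ be a splitting of a base $(C,d)$.
\begin{enumerate}[(i)]
\item $\F(\ov T)$ has a unique frame of excess $0$. It has the form $(C(T),s)$ and is a base. In particular, $s\ge0$.
\item $W(T):=T\cup C(T)$ is a partial permutation of size $3t+2s$, and $C\subseteq W(T)=W(T')$.
\item $C(T)$ is a $(t+s)$-transversal of $\F$.
\end{enumerate}
\end{claim}

\begin{proof}
Claim~\ref{claim:rigid} and Lemma~\ref{lem:compress}(ii) give the unique frames for $T$ and $T'$, and show that $C(T)\sd C(T')=T\cup T'$. Hence $W(T)=W(T')$. For these frames all terms in \eqref{eq:sigma} vanish. This proves (i) and shows that $C\subseteq W(T)$. Any two points of $W(T)$ lie together in one of the partial permutations $C(T)$, $C(T')$ and $C$, so (ii) follows. By Lemma~\ref{lem:compress}(ii), all but $o(m!)$ members of $\F(\ov T)$ lie in $\T_s(W(T))$. As $|\F(\ov T)|\ge(1-\varepsilon)D$, Lemma~\ref{lem:fibre} gives (iii).
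\end{proof}

\begin{claim}\label{claim:seed}
There are a partial permutation $W$ of size $3t+2s$ and a set $S\in\binom W{t+s+1}$ such that $W\setminus T$ is a $(t+s)$-transversal of $\F$ for every $T\in\binom St$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:exact}, it suffices to find $S\subseteq C_0$ of size $t+s+1$ whose $t$-subsets $T$ all occur in splittings and all have the same $W(T)$. Let $(T_1,T_2)$ be as in Claim~\ref{claim:zero}. Recall that $|C_0|=2t+s+d_0$ and $0\le s\le3K$.

\emph{Case 1: $|C_0|>2t$.}
Take any $S$ of size $t+s+1$ with $T_1\subseteq S\subseteq C_0$. Let $T,T'\in\binom St$ with $|T\cup T'|=t+1$. There is a $t$-set $T''\subseteq C_0\setminus(T\cup T')$ containing $T_2\setminus S$. Both $(T,T'')$ and $(T',T'')$ are splittings, so $W(T)=W(T'')=W(T')$. Any two $t$-subsets of $S$ are joined by a sequence of such exchanges, so $W(T)$ is constant.

\emph{Case 2: $|C_0|=2t$.}
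Here $s=d_0=0$ and $C_0=T_1\cup T_2$. Put $T_0=W(T_1)\setminus C_0$, so that $C(T_1)=T_0\cup T_2$. By Claim~\ref{claim:position}(ii), each of $C_0$ and $C(T_1)$ has at most $4K$ points outside $V$. Their union $W(T_1)$ has size $3t$, so $|V\setminus W(T_1)|\le8K$. Since $|C_0\cap P_0|\le r$, we get $|P_0\setminus T_0|\le r+8K$.

Pick $v\in T_0$ and $w\in T_2$, and exchange them:
\[
T_0'=(T_0\setminus\{v\})\cup\{w\},\qquad T_2'=(T_2\setminus\{w\})\cup\{v\}.
\]
This is a splitting of the base $(C(T_1),0)$ of type $P_1$. By Claim~\ref{claim:exact} there is a $t$-set $N$, disjoint from $T_0\cup T_2$, with $C(T_2')=T_0'\cup N$ and $C(T_0')=T_2'\cup N$. Applying \eqref{eq:generic} to $C(T_2')$ and $C_0$, which have types $P_2$ and $P_0$, gives $|N\cap T_1|\ge t-1$. So the $t$-transversal $Y=C(T_0')$ contains the point $v\notin C_0$, and $|Y\cap C_0|\ge2t-2\ge t+1$ because $t\ge3$. Choose $S$ of size $t+1$ with $Y\cap T_1\subseteq S\subseteq Y\cap C_0$, and put $T^*=(C_0\setminus S)\cup\{v\}$.

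Let $T\in\binom St$. Then $|T_1\setminus T|\le2$, so $(T,C_0\setminus T)$ is a splitting of $(C_0,0)$. Since $Y$ is a $t$-transversal of size $2t$ containing $T$, every member of $\F(\ov T)$ contains $Y\setminus T$. Hence $v\in C(T)$ by Observation~\ref{obs:frame}(i). Thus the $t$-set $T^*$ lies in $C(T)$, which is also a $t$-transversal of size $2t$. Consequently, every member of $\F(\ov{T^*})$ contains $X\setminus T^*$, where $X=\bigcup_{T\in\binom St}C(T)$. From $|\F(\ov{T^*})|\ge m!/3>(m-1)!$ we get $|X|\le3t$. But $X$ contains every $S\setminus T$, hence $S$, and hence every $W(T)$. So $W(T)=X$ for all $T\in\binom St$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $W$ from Claim~\ref{claim:seed}, and call $S\in\binom W{t+s+1}$ \emph{solved} if it has the property stated there. Let $S$ be solved and $T'\in\binom{W\setminus S}t$. We claim that
\begin{equation}\label{eq:inside}
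\F(\ov{T'})\subseteq\T_s(W).
\end{equation}
Otherwise some $F\in\F(\ov{T'})$ avoids an $(s+1)$-set $E\subseteq W\setminus T'$. For a $t$-set $T\subseteq S\setminus E$ we then have $|F\cap(W\setminus T)|\le(2t+2s)-t-(s+1)<t+s$, a contradiction.

By \eqref{eq:inside} and Lemma~\ref{lem:fibre}, $W\setminus T'$ is a $(t+s)$-transversal. So every $(t+s+1)$-subset of $W$ disjoint from a solved set is solved. Since $t\ge3$, we have $|W|\ge2(t+s+1)+1$, and the Kneser graph on $\binom W{t+s+1}$ is connected. Hence all its vertices are solved, and \eqref{eq:inside} holds for every $T'\in\binom Wt$. Any permutation outside $\T_s(W)$ avoids some such $T'$. Therefore $\F\subseteq\T_s(W)$.
\end{proof}

\section{The maximum: Proof of Theorem~\ref{thm:bound}}

We first compare the candidates. For $n\ge3t$, put $s^*=1$ if $3t+2\le n\le4t$, and $s^*=0$ otherwise.

\begin{lemma}\label{lem:compare}
If $s\ne s^*$ and $3t+2s\le n$, then $D_s<D_{s^*}$.
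\end{lemma}

\begin{proof}
Let $s\ge0$ be any integer with $3t+2s+2\le n$. Fix $W$ of size $3t+2s$ and $T\in\binom Wt$, and add two points to $W$. In passing from $\T_s$ to $\T_{s+1}$, a permutation avoiding $T$ is gained if it contains both new points and misses exactly $s+1$ points of $W\setminus T$. It is lost if it contains neither new point and misses exactly $s$ points of $W\setminus T$. Thus
\[
D_{s+1}-D_s=\binom{2t+2s}{s+1}a(m-s-1,t+s+1)-\binom{2t+2s}{s}a(m-s,t+s+2).
\]
Removing the point $j$ from its cycle shows that, for $2\le j\le N$,
\begin{equation}\label{eq:rec}
a(N,j)=(N-1)\,a(N-1,j-1)+(j-1)\,a(N-2,j-2).
\end{equation}
So $D_{s+1}-D_s$ has the same sign as
\[
\Bigl(\frac{2t+s}{s+1}-(m-s-1)\Bigr)a(m-s-1,t+s+1)-(t+s+1)\,a(m-s-2,t+s).
\]
For $s\ge1$ this is negative, since $m-s-1\ge t+s+1>(2t+s)/(s+1)$. For $s=0$ it equals
\[
(2t+1-m)\,a(m-1,t+1)-(t+1)\,a(m-2,t),
\]
which is negative if $m\ge2t+1$, that is, if $n\ge4t+1$. If $m\le2t$, then it is positive. Indeed, \eqref{eq:rec} gives $a(m-1,t+1)\ge(m-2)\,a(m-2,t)$, and $(2t+1-m)(m-2)\ge2t-2>t+1$ because $t\ge n/4$ is large.
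\end{proof}

\begin{lemma}\label{lem:model}
If $s\in\{0,1\}$ and $W$ is a partial permutation of size $3t+2s$, then $\gamma_t(\T_s^*(W))=\gamma_t(\T_s(W))=D_s$.
\end{lemma}

\begin{proof}
Each $t$-subset of $W$ is avoided by exactly $D_s$ members of either family. Let $T\not\subseteq W$ be a partial permutation of size $t$. Then $W\setminus T$ has at least $\binom{2t+2s+1}{s+1}\ge(t+1)\binom{2t+2s}s$ subsets of size $2t+s$. By Fact~\ref{fact:poisson}, each of them is the trace on $W$ of at least $\kappa(m-s)!$ permutations avoiding $T$, where $\kappa=1/8$ in general and $\kappa=1/2$ if $t\le7$. In both cases $(t+1)\kappa\ge1$. So by \eqref{eq:Ds} at least $D_s$ members of $\T_s^*(W)$ avoid $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Suppose first that $n<3t$. Bishnoi, Das, Morris and Szab\'o \cite{BDMS} showed that in this range every $t$-intersecting $n$-partite hypergraph has a transversal of size at most $t$. We need the transversal to be a partial permutation, so we give a direct argument. Let $\F\neq\emptyset$, choose $F_1,F_2\in\F$ minimizing $i=|F_1\cap F_2|$, and take a $t$-set $T\subseteq F_1\cap F_2$. In each of the $n-i$ rows where $F_1$ and $F_2$ differ, a permutation agrees with at most one of them. A member $F$ of $\F(\ov T)$ would therefore satisfy
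\[
2i\le|F\cap F_1|+|F\cap F_2|\le2(i-t)+(n-i),
\]
which gives $n\ge i+2t\ge3t$. Hence $\gamma_t(\F)=0$.

Now let $n\ge3t$. By Lemma~\ref{lem:compare} we have $D=D_{s^*}$, and $D_1>D_0$ when $s^*=1$. By Lemma~\ref{lem:model} the value $D$ is attained. For $t\le2$ the upper bound is Theorem~\ref{thm:old}. For $t\ge3$, suppose that $\gamma_t(\F)\ge D$. Theorem~\ref{thm:stability} gives $\F\subseteq\T_s(W)$ for some $s$ and $W$, and so $\gamma_t(\F)\le D_s\le D$.
\end{proof}

\section{The extremal families: Proof of Theorem~\ref{thm:extremal}}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Suppose that $\gamma_t(\F)=D_{s^*}=D$. For $t\le2$, the structure of $\F$ is given by Theorem~\ref{thm:old}. For $t\ge3$, Theorem~\ref{thm:stability} gives $\F\subseteq\T_s(W)$ for some $s$ and $W$. Then $D\le D_s$, so $s=s^*$ by Lemma~\ref{lem:compare}. For each $T\in\binom Wt$ we have $|\F(\ov T)|\ge D_s$, so $\F$ contains every member of $\T_s(W)$ that avoids $T$. Taking the union over $T$ gives $\T_s^*(W)\subseteq\F$.

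Conversely, the families in the first case have $t$-diversity $D$ by Lemma~\ref{lem:model} and monotonicity. Let $t=2$, let $\F$ be of Fano type with point set $V$, and let $T$ be a partial permutation of size $2$. If $T\subseteq V$, let $\ell$ be the line through $T$. The $D_0$ permutations that contain $V\setminus\ell$ and avoid $T$ all lie in $\F$. If $T\not\subseteq V$, then at least three lines $\ell$ contain $T\cap V$. For each of them, $(1-o(1))m!$ permutations avoid $T$ and have trace $V\setminus\ell$ on $V$, and these also lie in $\F$. Hence $\gamma_2(\F)\ge D_0$, and equality holds by Theorem~\ref{thm:bound}.
\end{proof}

\end{document}
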